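\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bP}{\mathbb P}
\newcommand{\F}{\mathfrak F}
\newcommand{\wF}{\widetilde{\mathfrak F}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Galois groups of the Sabitov and Robbins polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Heron's formula, volume polynomial, cyclic polygons, solvability by radicals}
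\subjclass[2020]{Primary 52C25; Secondary 12F10, 51M25}

\begin{abstract}
We find the Galois group of the equation relating the volume of a
simplicial polyhedron in $3$-space to its edge lengths, for every
combinatorial type, and thereby list all the types whose volume has a
formula in radicals. We also find the Galois group of the equation for
the area of a cyclic $n$-gon, for every $n$.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Basic notions and background}

Let $T$ be a triangulation of a closed connected oriented surface with
vertices $1,\dots,n$. A \emph{polyhedron of type $T$} is a sequence
$p=(p_1,\dots,p_n)$ of points of $3$-space. Its squared distances and its
\emph{volume} are
\[
 d_{ij}=(p_i-p_j)\cdot(p_i-p_j),\qquad
 V=\frac16\sum_{abc}\det(p_a,p_b,p_c),
\]
where the sum runs over the oriented faces. I.\,Sabitov \cite{Sa}, see
also \cite{CSW}, proved that $V$ is a root of a monic polynomial whose
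coefficients are rational polynomials in the squared edge lengths. This
extension of Heron's formula settled the bellows conjecture. Another
extension, due to D.\,Robbins \cite{Ro}, is an equation for the area $A$
of an $n$-gon inscribed in a circle in terms of its squared sides.
By \cite{FP}, the minimal such equation has degree
\[
 m_r=\frac{2r+1}{2}\binom{2r}{r}-2^{2r-1}=1,\ 7,\ 38,\dots
\]
in $A^2$ if $n=2r+1$, and degree $2m_r$ if $n=2r+2$.

For triangles, cyclic quadrilaterals and tetrahedra these equations are
solved by square roots. In general one has to ask for their Galois groups.
V.\,Varfolomeev \cite{Va} showed that the group of $A^2$ for the cyclic
pentagon is $S_7$; see the final section of the survey \cite{Pak}. Beyond
the classical cases, this is the only such group that we know to have been
published. For polyhedra, earlier work concerns the degree of the equation
\cite{AS,FP} and the number of realizations \cite{DNS}. The nearest
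Galois-theoretic results deal with frameworks in the plane
\cite{OP,JO,MSW}. In this article we determine the groups of both
equations in all cases.

\subsection{The main object: complex realizations and their fields}

We follow the approach of Yu.\,Burman, R.\,Fr\"oberg and B.\,Shapiro
\cite{BFS} to the lowest moment of a polygon, that is, to its area. They
complexify the vertices, so that the conjugates of the area become the
areas of other complex polygons with the same data. They show that the
area distinguishes these polygons and hence generates the whole field of
moments. The Galois group is then a group of permutations of polygons. In
\cite{BFS} the data are symmetric functions of the coordinates. Here the
data are the edge lengths, and the lowest moment is $V$ or $A$.

So let $p_i\in\bC^3$, the dot product being bilinear. We identify $T$ with
its graph, and for a subgraph $H$ we write $\bC^H$ for the space with
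coordinates $d_e$, where $e$ runs over the edges of $H$. Consider the fields
\[
 K_H=\bC(d_e: e\in H)\ \subset\ \F=\bC(d_{ij}:1\le i<j\le n)\ \subset\ \wF ,
\]
where $\wF$ consists of all rational functions of $p$ invariant under the
connected group $SE_3(\bC)$ of direct isometries. If $\delta$ is the
determinant of any tetrahedron spanned by four vertices, then
$V\delta\in\F$, and $\wF=\F(\delta)=\F(V)$ is quadratic over $\F$. The
\emph{Sabitov polynomial} of $T$ is the minimal polynomial of $V$ over
$K_T$. Denote its Galois group by $\cG(T)$.

If $T$ is a sphere, then $N=N(T)=[\F:K_T]$ is finite \cite{Gl}. A general
point of $\bC^T$ then has $2N$ \emph{realizations}, i.e.\ polyhedra modulo
$SE_3(\bC)$. They form $N$ mirror pairs $\{x,\bar x\}$. The permutations
commuting with $x\mapsto\bar x$ form the group $W(B_N)$ of signed
permutations. Those with an even number of sign changes form the subgroup
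$W(D_N)$, which is generated by the \emph{reflections}
\begin{equation}\label{eq:refl}
 (x\ y)(\bar x\ \bar y),\qquad y\ne x,\bar x .
\end{equation}

\subsection{Main results about the Galois groups}

The basic case is that of a $4$-connected sphere, i.e.\ a triangulated
sphere with $n\ge6$ in which every $3$-cycle bounds a face.

\begin{theorem}\label{th:prime}
Let $T$ be a $4$-connected sphere.
\begin{enumerate}
\item The volume generates $\wF$ over $K_T$, and $N\ge 8$.
\item $\cG(T)=W(D_N)$. In particular, the minimal polynomial of $V^2$ has
Galois group $S_N$, and its constant term is the square of a complex
polynomial.
\item The only field strictly between $K_T$ and $\wF$ is $\F$. No element
of $\wF\setminus K_T$ is expressible by radicals over $K_T$.
\end{enumerate}
\end{theorem}

A vertex cut of size at most three in a triangulated surface is a
$3$-cycle along which the surface is a connected sum. Cutting along such
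cycles, we write $T=T_1\#\cdots\#T_m$. Each \emph{summand} $T_s$ is a
tetrahedron, a $4$-connected sphere, or a $4$-connected triangulation of
positive genus. If all the summands are tetrahedra, $T$ is called
\emph{stacked}.

\begin{theorem}\label{th:all}
Let $T=T_1\#\cdots\#T_m$ be as above.
\begin{enumerate}
\item $\cG(T)=\cG(T_1)\times\dots\times\cG(T_m)$. The factor $\cG(T_s)$ is
$W(D_{N(T_s)})$ if $T_s$ is a $4$-connected sphere, and has order two
otherwise.
\item The volume is expressible by radicals in the edge lengths if and
only if no summand is a $4$-connected sphere, and then square roots
suffice. For a sphere this happens exactly when $T$ is stacked.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:int}
For every $4$-connected sphere $T$ there is a convex polyhedron of type
$T$ with integer edge lengths whose volume is not expressible by radicals
over $\bQ$.
\end{corollary}

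For polygons the answer is of type $B$ rather than $D$.

\begin{theorem}\label{th:cyclic}
Let $r\ge1$. Over the field of complex rational functions of the squared
sides, the minimal polynomial of the area $A$ of a cyclic $n$-gon has
Galois group
\begin{enumerate}
\item $W(B_{m_r})$ if $n=2r+1$;
\item $W(B_{m_r})\wr S_2$ if $n=2r+2$.
\end{enumerate}
The corresponding groups for $A^2$ are $S_{m_r}$ and $S_{m_r}\wr S_2$.
\end{theorem}

\begin{remark}
As in \cite{Ha}, we identify Galois groups with monodromy groups and
combine transitivity on pairs with a simple branch point. The word
``general'' always refers to a dense Zariski open set.
\end{remark}

Section \ref{sec:prelim} recalls some rigidity theory and studies
realizations going to infinity. Section \ref{sec:pairs} supplies
transitivity on pairs and the branch point. Theorems \ref{th:prime} and
\ref{th:all} and Corollary \ref{cor:int} are proved in Section
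\ref{sec:volume}, and Theorem \ref{th:cyclic} in Section \ref{sec:area}.
Section \ref{sec:oct} treats the octahedron, and Section
\ref{sec:outlook} contains two questions.

\section{Preliminary results}\label{sec:prelim}

\subsection{Rigidity and reduction}

A \emph{stress} of a graph $G$ at $p$ is a relation
$\sum_{e\in G}\omega_e\,\dd d_e=0$ among differentials at $p$.
Equivalently, it is a symmetric \emph{stress matrix} $\Omega$ with
$\Omega_{ij}=-\omega_{ij}$ on edges, $\Omega_{ij}=0$ on non-edges $i\ne j$,
and $\sum_j\Omega_{ij}(1,p_j)=0$ for all $i$. A graph is \emph{globally
rigid} if, for generic $p$ in $\bR^3$, its edge lengths determine all the
$d_{ij}$. We use the following known results.

\smallskip\noindent
(R1) The $3n-6$ squared edge lengths of a triangulated sphere are
algebraically independent, and so form a transcendence basis of $\F$
\cite{Gl}.

\smallskip\noindent
(R2) A $4$-connected sphere with at least one edge added is globally rigid
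\cite{JT}. So is a $4$-connected triangulation of positive genus \cite{CJT}.

\smallskip\noindent
(R3) Let $G$ be globally rigid with $n\ge5$ vertices, and let $p$ be a
general complex configuration. Then every complex configuration with the
same $d_e$, $e\in G$, has the same $d_{ij}$, so that $K_G=\F$ \cite{GT}. A
general stress matrix of $G$ at $p$ has rank $n-4$ \cite{GHT} and is
nonzero on every edge \cite{He}.

\smallskip
From now until the end of Section \ref{sec:pairs}, $T$ is a $4$-connected
sphere. All its degrees are at least $4$, and the neighbours
$u_1,\dots,u_k$ of any vertex $v$ form a chordless cycle. We call the
non-consecutive pairs $u_iu_j$ \emph{diagonals}. The next lemma is well
known.

\begin{lemma}\label{lm:reduce}
If $T$ is not the octahedron, then one can choose a vertex $v$ of degree
$k\in\{4,5\}$ and its neighbour $u_1$ so that $T-v$ together with the
diagonals at $u_1$ is a $4$-connected sphere $T'$.
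\end{lemma}

\begin{proof}
Take $v$ of minimal degree. Call a diagonal \emph{blocked} if its ends
have a common neighbour $a\notin\{v,u_1,\dots,u_k\}$. A non-facial
$3$-cycle of $T'$ must contain a blocked diagonal, so we need a vertex
$u_1$ lying on none. By planarity, two crossing blocked diagonals have the
same $a$. For $k=4$ this would make $T$ the octahedron. For $k=5$ the
vertex $a$ would be adjacent to four consecutive $u_i$, and the middle two
would have degree $4$. Thus blocked diagonals do not cross, and they cover
at most $k-2$ vertices.
\end{proof}

\subsection{Realizations at infinity}

Let $X$ be the variety of Gram matrices of $p_2-p_1,\dots,p_n-p_1$, i.e.\
of symmetric matrices of rank at most $3$. Its function field is $\F$. The
part $X^\circ$ of rank $3$ is smooth and parametrizes congruence classes
of affinely spanning configurations. The choice of orientation is an
unramified double cover of $X^\circ$, and $\dim(X\setminus X^\circ)=2n-3$.
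Let $f:X\to\bC^T$ be the edge length map. Define a nonzero polynomial on
$\bC^T$ by
\[
 \Theta=\prod_{C}\ \prod_{\eps\in\{\pm1\}^C}\ \sum_{e\in C}\eps_e\sqrt{d_e},
\]
where $C$ runs over the cycles of $T$. The following lemma puts the
zero-sum cycle argument of \cite{GGLS} in the language of places used in
\cite{CSW}.

\begin{lemma}\label{lm:finite}
The map $f$ is finite over the set $\{\Theta\ne0\}$.
\end{lemma}

\begin{proof}
Let $(\cO,\mathfrak m)$ be a valuation ring of the algebraic closure of
$\F$ containing $\bC$, all the $d_e$, and $1/\Theta$. It suffices to show
that all the $d_{ij}$ lie in $\cO$. In this proof a bar denotes the residue.

By Heron's formula the Gram determinant of a face $\tau$ is a unit of
$\cO$. Hence we can choose points $p_i$ with squared distances $d_{ij}$ so
that the vertices of $\tau$ lie in $\cO^3$. Call a vertex \emph{finite} if
it lies in $\cO^3$, and suppose that there are infinite vertices. For each
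of them write $p_c=\xi_c/t_c$ with $t_c\in\mathfrak m$, $\xi_c\in\cO^3$
and $\bar\xi_c\neq0$.

If $a$ is a finite neighbour of $c$, then $d_{ac}\in\cO$ gives
\[
 \xi_c\cdot\xi_c/t_c-2\,\xi_c\cdot p_a\in\mathfrak m .
\]
So $\bar\xi_c$ is isotropic, and the plane
$\Pi_{ac}=\bar p_a+\bar\xi_c^{\,\perp}$ does not depend on $a$. If $acc'$
is a face with $c'$ also infinite, then
$(p_c-p_a)\cdot(p_{c'}-p_a)\in\cO$ gives $\bar\xi_c\cdot\bar\xi_{c'}=0$.
Orthogonal isotropic vectors in $3$-space are proportional, so
$\Pi_{ac}=\Pi_{ac'}$.

Let $B$ be a connected component of the graph induced on the infinite
vertices, and let $B'$ be the component of $T-B$ containing $\tau$. Every
edge leaving $B'$ joins a finite vertex of $B'$ to $B$. Both $B'$ and its
complement are connected, so these edges form a cycle in the dual graph.
Consecutive ones share a face, hence all of them have the same plane $\Pi$.

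The faces with all their vertices in $B'$ form a nonempty proper subset of
the sphere, so its boundary contains a cycle $C$. Every vertex of $C$ lies
on an edge leaving $B'$, so its residue lies in $\Pi$. On the direction of
$\Pi$ the quadratic form is the square of a linear form $\eta$. The
elements $\eta(\bar p_a-\bar p_b)$, taken along $C$, are square roots of
the $\bar d_{ab}$ with sum zero. This contradicts $\bar\Theta\ne0$.
\end{proof}

\begin{lemma}\label{lm:norm}
The norm of $V^2$ from $\F$ to $K_T$ is a square in $K_T$.
\end{lemma}

\begin{proof}
Let $D\subset\bC^T$ be an irreducible hypersurface and $\nu$ a normalized
discrete valuation of $\F$ over $D$. It suffices to show that $\nu(V^2)$
is always even, since then the norm has even order along every $D$.
Suppose that it is odd. Then $\nu(\delta^2)$ is odd for the determinant
$\delta$ of every tetrahedron.

At most one of the squared edge lengths and the Gram determinants of faces
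vanishes on $D$, since these are distinct irreducible polynomials. So
there are at least $n-3\ge3$ vertices $a$ such that those belonging to the
edges and faces at $a$ are units. Fix such an $a$, and let $abc$ and
$abc'$ be adjacent faces. For the tetrahedron $abcc'$, the element
$\delta^2$ is a quadratic polynomial in $d_{cc'}$ with integral
coefficients and unit leading coefficient $-d_{ab}/4$. As $\nu(\delta^2)$
is odd, we get $\nu(d_{cc'})\ge0$ and $\nu(\delta^2)>0$.

Extend $\nu$ to the algebraic closure, with valuation ring $\cO$. Put
$p_a=0$ and $p_b,p_c\in\cO^2\times0$. Then $p_b,p_c,p_b\times p_c$ is a
basis of $\cO^3$. Taking dot products with this basis, we see that
$p_{c'}\in\cO^3$ and that its residue lies in the coordinate plane.
Continuing around $a$, we obtain a plane realization, over the residue
field, of the wheel formed by $a$ and its neighbours.

The squared lengths of plane wheels satisfy one irreducible equation. It
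involves every edge, because a wheel minus an edge is built from an edge
by attaching vertices of degree two, and so has independent lengths. Thus
the equation of $D$ involves exactly the edges of the wheel at $a$. This
cannot hold for two different vertices $a$.
\end{proof}

\section{Pairs of realizations and a simple branch point}\label{sec:pairs}

Let $v$ be the vertex from Lemma \ref{lm:reduce}, or any vertex if $T$ is
the octahedron.

\subsection{Transitivity on pairs}

For a subgraph $H$ of a triangulated sphere set
\[
 Z_H=\{(p,p'):\ d_e(p)=d_e(p')\text{ for all }e\in H\},
\]
where $p,p'$ are configurations of the vertices of $H$. Call a component
of $Z_H$ \emph{dominant} if it dominates $\bC^H$. By (R1) and generic
smoothness, the map $p\mapsto(d_e)$ is smooth over a dense open set
$U_H\subset\bC^H$. Hence every component of $Z_H$ which has a point over
$U_H$ is dominant, and projects dominantly to both $p$ and $p'$.

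Equip $\bC^8$ with the nondegenerate form
$Q(s,x,x',t)=x\cdot x-x'\cdot x'-st$, and put
\[
 P_i=(1,\ p_i,\ p_i',\ p_i\cdot p_i-p_i'\cdot p_i').
\]
Vectors of this shape are exactly the zeros of $Q$ with $s=1$. For the
associated bilinear form one has
\begin{equation}\label{eq:gram}
 \langle P_i,P_j\rangle=\tfrac12\bigl(d_{ij}(p')-d_{ij}(p)\bigr).
\end{equation}
So $Z_H$ is defined by orthogonality conditions, and we can build it one
vertex at a time, as is done for orthogonal representations in \cite{LSS}.

\begin{lemma}\label{lm:step}
Let $w$ be a vertex of degree $k$ in $H$. Call a pair $(p,p')$ \emph{good}
if the vectors $P_u$ of the neighbours of $w$ are linearly independent and
their Gram matrix has rank $\rho\ge2k-5$. If $Z_{H-w}$ has only one
dominant component, then at most one dominant component of $Z_H$ contains
a good pair.
\end{lemma}

\begin{proof}
Goodness is an open condition on $Z_{H-w}$. Hence the good pairs lying
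over $U_{H-w}$ form an irreducible open set $Z^\circ$, possibly empty. At
a good pair, the restriction of $Q$ to the orthogonal complement of the
$P_u$ has rank $8-2k+\rho\ge3$. It therefore defines an irreducible
projective quadric of dimension $6-k$. The total space of these quadrics
over $Z^\circ$ is irreducible. By \eqref{eq:gram}, its open part $s\neq0$
is the preimage of $Z^\circ$ in $Z_H$. A dominant component containing a
good pair meets this irreducible open subset of $Z_H$, and so is its
closure.
\end{proof}

\begin{proposition}\label{pr:trans}
Assume that $Z_{T-v}$ has only one dominant component. Then the monodromy
group of $T$ is transitive on the ordered pairs $(x,y)$ of realizations
with $y\ne x,\bar x$. The assumption holds for the octahedron.
\end{proposition}

\begin{proof}
Since $SE_3(\bC)$ is connected, the orbits in question correspond to those
dominant components of $Z_T$ whose general pairs are not congruent. Take
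such a pair. By (R2) and (R3), $d_{ij}(p)\neq d_{ij}(p')$ for every
non-edge $ij$. So $g_{ij}=\langle P_{u_i},P_{u_j}\rangle$ is nonzero
exactly when $u_iu_j$ is a diagonal. The determinant of such a matrix is
\begin{equation}\label{eq:det}
 g_{13}^2g_{24}^2\quad(k=4),\qquad
 2\,g_{13}g_{35}g_{52}g_{24}g_{41}\quad(k=5).
\end{equation}
It is nonzero, so the pair is good and Lemma \ref{lm:step} applies.

For the octahedron, $T-v$ is a wheel with a hub $w$. Add its vertices in
the order $w,u_1,u_2,u_3,u_4$. Each has at most three earlier neighbours,
whose vectors $P_u$ are independent when $p$ is general. The condition on
$\rho$ matters only at the last step. There $d_{u_1u_3}$ is transcendental
over $K_{T-v}$ by (R1), so it is nonconstant on every component of a
general fibre. Thus $g_{13}\not\equiv0$ on every dominant component, and
Lemma \ref{lm:step} applies at each step.
\end{proof}

\subsection{A stress of maximal rank}

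\begin{lemma}\label{lm:stress}
Let $q$ be a general configuration of $T-v$. There is a surface in $\bC^3$
such that, for general $p_v$ on it, $T$ has a stress matrix at $(q,p_v)$
which is of rank $n-4$ and nonzero on every edge.
\end{lemma}

\begin{proof}
We abbreviate $u_i$ to $i$. Let $G$ be $T-v$ with all the diagonals added.
It is either $K_5$ or $T'$ with extra edges, so it is globally rigid. By
(R3), its general stress matrix $\Omega'$ at $q$ has rank $n-5$ and is
nonzero on all edges. Applying (R1) to the triangulations of the hole, we
also get:

\smallskip\noindent
$(*)$ for any $k-3$ non-crossing diagonals, the entries of $\Omega'$ on
the remaining diagonals are linear coordinates on the space of stresses of
$G$.

\smallskip
We look for $\Omega'$ and $\mu\in(\bC^*)^k$ such that
\begin{equation}\label{eq:mu}
 \Omega'_{ij}+\mu_i\mu_j=0\quad\text{for all diagonals } ij.
\end{equation}
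Let $\Sigma\subset\bP^{k-1}$ be the closure of the set of such $\mu$. We
claim that $\Sigma$ is an irreducible surface which lies in no hyperplane
and is not a cone. For $k=4$ it is a smooth quadric
$c\mu_1\mu_3+c'\mu_2\mu_4=0$.

Let $k=5$. The map $\mu\mapsto(\mu_i\mu_{i+2})_i$ is an automorphism of the
torus of $\bP^4$, so $\Sigma$ is birational to the projective plane of
stresses. The linear relations $\sum c_{ij}\Omega'_{ij}=0$ among the five
entries on the diagonals give a pencil of quadrics $\sum c_{ij}\mu_i\mu_j$
containing $\Sigma$. The diagonals form a $5$-cycle, in which adjacent
means non-crossing. By $(*)$, a nonzero $c$ cannot vanish on two adjacent
diagonals. This has two consequences. First, a general $c$ has no zero
entry, so its quadric is smooth by \eqref{eq:det}. Second, no quadric of
the pencil is a product of linear forms, since the support of $c$ would
then be a complete bipartite subgraph of the $5$-cycle.

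Every hyperplane section of a smooth quadric in $\bP^4$ is reduced and
irreducible. If $\Sigma$ lay in a hyperplane, it would be such a section,
and some member of the pencil would vanish on the whole hyperplane. This
has just been excluded. If $\Sigma$ were a cone, it would lie in the
tangent hyperplane of a smooth member at the vertex. The claim is proved.

By the claim, the points $p_v=\sum\mu_iq_i/\sum\mu_i$ with $\mu\in\Sigma$
sweep out a surface. Put $\mu_v=-\sum\mu_i$, extend $\mu$ and $\Omega'$ by
zeros, and set
\[
 \Omega=\Omega'+\mu\mu^{\mathsf T}.
\]
By \eqref{eq:mu} this is a stress matrix of $T$ at $(q,p_v)$. Its Schur
complement with respect to the entry $\mu_v^2\neq0$ is $\Omega'$, so in
general it has rank $n-4$.

Only the entries $\Omega'_{i,i+1}+\mu_i\mu_{i+1}$ could vanish
identically. For $k=4$ they do not, because $(\mu_1,\mu_3)$ can be
replaced by $(t\mu_1,\mu_3/t)$. For $k=5$ the vanishing of the entry with
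$i=1$ would give $\Omega'_{12}\Omega'_{35}=\Omega'_{13}\Omega'_{25}$ for
all stresses. This is impossible, as $\Omega'_{13},\Omega'_{35},\Omega'_{25}$
are coordinates by $(*)$. The other $i$ are treated in the same way.
\end{proof}

The uniqueness step in the next proof is R.\,Connelly's stress matrix
argument \cite{Co}, applied over a branch divisor.

\begin{proposition}\label{pr:fold}
There is an irreducible hypersurface $\Delta\subset\bC^T$ whose equation
involves every $d_e$ and whose local monodromy is a reflection
\eqref{eq:refl}.
\end{proposition}

\begin{proof}
The configurations of Lemma \ref{lm:stress} fill a dense subset of an
irreducible hypersurface $R\subset\bC^{3n}$. It is a component of the set
where $T$ has a nonzero stress, so it is invariant under the connected
group of affine transformations. Let $p\in R$ be general. Note that
\begin{equation}\label{eq:conic}
 \text{no nonzero quadratic form vanishes on all the edge vectors of }p.
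\end{equation}
Indeed, such a form would vanish on the directions of all the faces of
$T-v$, which include three distinct planes.

We first check that $\Theta\not\equiv0$ on $R$. Otherwise, by affine
invariance, the edge vectors $e$ of some cycle would satisfy an identity
$\sum\pm\sqrt{g(e)}=0$ in a variable quadratic form $g$. An edge $e_0$ of
this cycle not containing $v$ is parallel to no other edge, because $q$ is
general and $p_v$ moves on a surface. Continuation around $g(e_0)=0$
changes the sign of one term only, a contradiction.

By Lemma \ref{lm:finite}, the divisor of $X$ defined by $R$ is thus mapped
by $f$ onto a dense subset of a hypersurface $\Delta$, and $f$ is finite
near a general point $\lambda=f(p)$ of $\Delta$. The fibre over $\lambda$
lies in $X^\circ$, as $2n-3<3n-7$. At each of its points the image of
$\dd f$ contains $T_\lambda\Delta$. So at each critical point in the fibre
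the stress is unique up to a factor and is conormal to $\Delta$. In
particular, the conormal is the stress $\Omega$ of Lemma \ref{lm:stress},
and the equation of $\Delta$ involves all the edges.

If $p'$ is any critical point over $\lambda$, then $\Omega$ is a stress
matrix at $p'$. Since $\Omega$ has rank $n-4$, the configuration $p'$ is
an affine image of $p$. By \eqref{eq:conic} it is congruent to $p$. So the
fibre contains exactly one critical point.

To find its ramification index, use as a chart of $X$ an affine subspace
through $p$ transversal to the orbit of $SE_3(\bC)$. Let $\dot p$ span the
kernel of $\dd f$ in this chart. The derivative of the Jacobian
determinant in a direction $w$ is, up to a nonzero factor,
\[
 \sum_{ij\in T}\omega_{ij}(\dot p_i-\dot p_j)\cdot(w_i-w_j)
 =\sum_{i,j}\Omega_{ij}\,\dot p_i\cdot w_j .
\]
This expression vanishes for $w$ tangent to the orbit. If it also vanished
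on the chart, we would have $\Omega\dot p=0$, i.e.\ $\dot p_i=Mp_i+b$. By
\eqref{eq:conic} the matrix $M$ would be skew, and $\dot p$ would be
tangent to the orbit, which it is not. So the Jacobian has a simple zero,
and the index is two.

The local monodromy of $f$ is therefore a transposition. The orientation
cover is unramified over $X^\circ$, so the action on realizations has the
form \eqref{eq:refl}.
\end{proof}

\section{Galois group of the equation for the volume}\label{sec:volume}

\begin{proposition}\label{pr:main}
Let $T$ be a $4$-connected sphere, and let $L$ be the Galois closure of
$\wF$ over $K_T$.
\begin{enumerate}
\item $\operatorname{Gal}(L/K_T)=W(D_N)$.
\item If a subgraph $H$ misses an edge of $T$, then $K_H$ is algebraically
closed in $L$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $n$. First we check that $Z_{T-v}$ has only one
dominant component. For the octahedron this is in Proposition
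\ref{pr:trans}. Otherwise apply (ii) to the subgraph $T-v$ of $T'$. A
rational function of $q$ which is algebraic over $K_{T-v}$ is invariant
under the connected group $SE_3(\bC)$, and so lies in $K_{T-v}$ by (ii).
Hence the general fibre of the edge length map of $T-v$ is irreducible.
So is its square, as required.

By Propositions \ref{pr:trans} and \ref{pr:fold}, the conjugates of the
local monodromy at $\Delta$ are all the reflections \eqref{eq:refl}. So
the Galois group lies between $W(D_N)$ and $W(B_N)$. Choose one
realization in each mirror pair and multiply their volumes. The square of
this nonzero product is the norm of $V^2$, so the product lies in $K_T$ by
Lemma \ref{lm:norm}. An odd number of sign changes would negate it. This
proves (i).

Let $K'$ be the algebraic closure of $K_H$ in $L$. The hypersurface
$\Delta$ dominates $\bC^H$, so $K'K_T$ is unramified over $\Delta$. Thus
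$K'$ is fixed by all the reflections, and $K'\subset K_T$ by (i). Since
$K_T$ is purely transcendental over $K_H$, we get $K'=K_H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:prime}]
Setting $p_v=p_{u_1}$ turns a polyhedron of type $T'$ into one of type $T$
with the same volume. Its edge lengths are determined by those of $T'$.
For general lengths of $T'$ we obtain in this way $N(T')$ points in one
fibre of $f$ on $X^\circ$. These points are isolated. Indeed, at a nearby
point of the fibre the vector $p_v-p_{u_1}$ is isotropic and orthogonal to
the nondegenerate plane $u_ku_1u_2$, so it vanishes. A holomorphic map
between manifolds of equal dimension is open at an isolated point of a
fibre, and hence $N(T)\ge N(T')$. (Edge contraction is used similarly in
\cite{OP}.) The octahedron has $N=8$, see Section \ref{sec:oct}, so
$N\ge8$ always.

The stabilizer of a realization $x$ is transitive on the realizations
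other than $x,\bar x$. So the only nontrivial block containing $x$ is
$\{x,\bar x\}$, and the only intermediate field is $\F$. As $S_N$ is not
solvable, (iii) follows.

By (iii), and since $V\notin\F$, the volume generates $\wF$. This proves
(i). Assertion (ii) now follows from Proposition \ref{pr:main}, Lemma
\ref{lm:norm}, and Sabitov's theorem, which makes the norm of $V^2$ a
polynomial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:all}]
We have $V=V_1+\dots+V_m$, where $V_s$ is the volume of $T_s$. Let $L_s$
be the splitting field of $V_s$ over $K_{T_s}$. If $T_s$ is a tetrahedron
or has positive genus, then $K_{T_s}$ is the field $\F$ of $T_s$, by (R2)
and (R3) in the second case. So $L_s$ is the quadratic extension $\wF$.

For every face $\tau=abc$ of $T_s$, the field $K_\tau$ is algebraically
closed in $L_s$. For a $4$-connected sphere this is Proposition
\ref{pr:main}(ii). In the other cases $L_s$ is purely transcendental over
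$K_\tau$. It is generated by the coordinates of the remaining vertices in
the frame at $p_a$ formed by $p_b-p_a$, $p_c-p_a$ and their cross product.

The summands form a tree. Let $T_m$ be a leaf, attached along $\tau$. The
same frame shows that $L_m$ and $L_1\cdots L_{m-1}$ are algebraically
independent over $K_\tau$. Since $L_m$ is a regular extension of $K_\tau$,
they are linearly disjoint over it. Hence any pair of their
$K_\tau$-automorphisms extends to the compositum. By induction,
\[
 \operatorname{Gal}(L_1\cdots L_m/K_T)=\cG(T_1)\times\dots\times\cG(T_m).
\]

Suppose that $g=(g_s)$ fixes $V$, so that $\sum_s(g_sV_s-V_s)=0$. The
$s$-th term is fixed by $\cG(T_s)$, because all the other terms are. Its
average over $\cG(T_s)$ is zero, so the term vanishes. Thus $K_T(V)$
contains every $V_s$, and the splitting field of $V$ is $L_1\cdots L_m$.
This proves (i). Assertion (ii) follows, since $N(T_s)\ge8$ for a
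$4$-connected sphere.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:int}]
The Sabitov polynomial is defined over $\bQ$. Over the field generated by
the lengths $\sqrt{d_e}$ its Galois group contains the commutator subgroup
of $W(D_N)$, which is transitive and not solvable. By Hilbert's
irreducibility theorem \cite[Ch.~9]{La}, the rational length vectors at
which the group is preserved are dense in the real topology. By Steinitz's
theorem and (R1), the length vectors of convex polyhedra of type $T$
contain an open set. Choose one of the former vectors in this set and
clear denominators.
\end{proof}

\section{Galois group of the equation for the area}\label{sec:area}

As in \cite{BFS}, regard the coordinates $z_j$ and $\bar z_j$ of the
vertices as independent variables. A complex cyclic polygon satisfies
$z_j\bar z_j=-\kappa/4\ne0$ for all $j$. Up to rotation it is given by
$\kappa$ and the ratios $q_j=z_{j+1}/z_j$, subject to $\prod q_j=1$. Its
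sides $a_j$ and its area satisfy
\begin{equation}\label{eq:sides}
 4a_j^2=\kappa\,(q_j+q_j^{-1}-2),\qquad
 A=\frac i4\sum_j(z_j\bar z_{j+1}-\bar z_jz_{j+1}).
\end{equation}
Put $b_j=a_j(q_j+1)/(q_j-1)$. Then
\[
 b_j^2-a_j^2=\kappa,\qquad q_j=\frac{b_j+a_j}{b_j-a_j},\qquad
 A=\frac i4\sum_ja_jb_j,
\]
and the mirror image is given by $b\mapsto-b$.

In the torus with coordinates $\kappa$ and $y_j=b_j+a_j$, the pairs
$(a,b)$ form the smooth hypersurface $Y=\{(\prod y_j)^2=\kappa^n\}$. It is
irreducible for odd $n$. For even $n$ it has two components. Each is
preserved by $b\mapsto -b$, and they are exchanged by
$(a_1,b_1)\mapsto(-a_1,-b_1)$. Let $\pi:Y\to\bC^n$ be the projection to
$a$. Since $\kappa\,\dd\log q_j=2(b_j\dd a_j-a_j\dd b_j)$, on $Y$ we have
\begin{equation}\label{eq:diff}
 \dd A=\frac i2\sum_jb_j\,\dd a_j,\qquad
 \sum_j\frac{\dd a_j}{b_j}=\frac{h}{2\kappa}\,\dd\kappa,\quad
 \text{where } h=\sum_j\frac{a_j}{b_j}.
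\end{equation}
The second formula shows that $\pi$ is generically finite on each
component. By the first, a branch of $A$ determines the branch of $b$. So
the area distinguishes the points of a general fibre, and its Galois group
over $\bC(a)$ is the monodromy group of $\pi$.

\begin{lemma}\label{lm:cyc}
Let $D\subset\bC^n$ be an irreducible hypersurface.
\begin{enumerate}
\item The local monodromy at $D$ acts on mirror pairs trivially or as a
transposition.
\item If $D=\{\sum\eps_ja_j=0\}$ with $\eps_j=\pm1$, then the local
monodromy is a single sign change. For even $n$ it takes place in the
component $\prod y_j=\kappa^{n/2}\prod\eps_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Approach a general point of $D$ along a transversal disc with parameter
$s$. Since $n\geq3$, the $a_j^2$ are not all equal at this point. We sort
the branches of $\pi^{-1}$ by the limit of $\kappa$.

\emph{Case 1: the limit is finite and nonzero.} The branch tends to a
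general point of a divisor of $Y$, so at most one $b_j$ vanishes there. If
$b_j=0$, then $\dd a=0$ forces $\dd\kappa=0$, then $\dd b_l=0$ for
$l\ne j$, and finally $\dd b_j=0$. So $\pi$ is unramified there. If no
$b_j$ vanishes, then by \eqref{eq:diff} $\pi$ is ramified exactly when
$h=0$. We have
\[
 \dd h=\frac\kappa2\sum_j b_j^{-2}\,\dd\log q_j\neq0\quad\text{on }Y,
\]
because the $b_j^2$ are not all equal. So the index is two. Moreover,
$(1/b_j)_j$ is conormal to $D$. Any other ramification point in the fibre
therefore has $b'=cb$, that is, $a_j^2+\kappa'=c^2(a_j^2+\kappa)$ for all
$j$. Hence $c=\pm1$. Thus these branches contribute at most one
transposition of mirror pairs. They are unramified if $D$ is as in (ii),
since its conormal would make all the $b_j^2$ equal.

\emph{Case 2: $\kappa\to\infty$.} Then $b_j\sim\eps_j\sqrt\kappa$ for some
signs $\eps_j$, and
$\log q_j=2\eps_j\operatorname{arsinh}(a_j/\sqrt\kappa)$. The equation of
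$Y$ becomes
\[
 \sum\eps_ja_j-\frac1{6\kappa}\sum\eps_ja_j^3+O(\kappa^{-2})=0 .
\]
So $D$ is the hyperplane in (ii), and $\sum\eps_ja_j^3\ne0$ at its general
point. There is a unique small solution $1/\kappa$, and it is holomorphic
in $s$ with a simple zero. Hence exactly one mirror pair goes to infinity,
and its two members are exchanged. It lies in the stated component because
$y_j\sim\eps_j\sqrt\kappa$.

\emph{Case 3: $\kappa\to0$.} For each $j$ with $a_j\ne0$ we have
$b_j=\eps_ja_j\sqrt{1+\kappa/a_j^2}$ and
\[
 q_j^{\eps_j}=\frac{4a_j^2}{\kappa}\Bigl(1+\frac{\kappa}{2a_j^2}+O(\kappa^2)\Bigr).
\]
Suppose that no $a_j$ vanishes. Then $\sum\eps_j=0$, so $n\ge4$, and
\[
 \prod a_j^{2\eps_j}\cdot\Bigl(1+\frac\kappa2\sum\eps_ja_j^{-2}+O(\kappa^2)\Bigr)=1 .
\]
So $D$ is a component of $\{\prod a_j^{2\eps_j}=1\}$. It is invariant
under $(a_j,a_l)\mapsto(ta_j,a_l/t)$ whenever $\eps_j=\eps_l$, which shows
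that $\sum\eps_ja_j^{-2}\not\equiv0$ on $D$. Thus $\kappa$ and $b$ are
holomorphic in $s$.

Suppose instead that $D=\{a_1=0\}$. Take $a_1=s$ with the other $a_j$
constant. Then $q_1=c\kappa^l(1+O(\kappa))$, where $l=\sum_{j\ge2}\eps_j$
and $c\ne0,1$. By \eqref{eq:sides}, $s\to0$ forces $l=0$, and then
$\kappa$ is holomorphic in $s$. So are $b_1=s(q_1+1)/(q_1-1)$ and the
other $b_j$. Hence all the branches of Case 3 are fixed by the monodromy.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cyclic}]
Since $\bC^n$ is simply connected, the monodromy group of $\pi$ is
generated by local monodromies. By Lemma \ref{lm:cyc}(i), its action on
mirror pairs is generated by transpositions. So this action is the product
of the symmetric groups of its orbits, which correspond to the components
of $Y$. By the degree formula of \cite{FP}, each orbit has $m_r$ elements.
By Lemma \ref{lm:cyc}(ii), each orbit also carries a single sign change.
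So the group over $\bC(a)$ is $W(B_{m_r})$ for odd $n$, and
$W(B_{m_r})\times W(B_{m_r})$ for even $n$.

The group over $\bC(a_1^2,\dots,a_n^2)$ contains this one as a normal
subgroup and commutes with taking the mirror image. It is transitive,
because the variety of the pairs $(\kappa,q)$ is irreducible. This gives
both assertions.
\end{proof}

\section{Examples and illustrations: the octahedron}\label{sec:oct}

The equality $N=8$ for the octahedron is classical, cf.\ \cite{AS}. We
recall a proof, since Theorem \ref{th:prime} depends on it. Fix general
edge lengths, and let $x=d_{u_1u_3}$ and $y=d_{u_2u_4}$ be the squared
diagonals of the equator. Let $\Gamma(x,y)$ be the $3\times3$ Gram matrix
of the equator.

The Cayley--Menger determinant of the equator and an apex $v$ defines a
curve of bidegree $(2,2)$ in $\bP^1\times\bP^1$. Up to a constant, its
coefficient of $x^2$ is Heron's polynomial of the triangle $vu_2u_4$, with
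roots $y=(\sqrt{d_{vu_2}}\pm\sqrt{d_{vu_4}})^2$. The same holds with $x$
and $y$ interchanged. So the curves of the two apexes do not meet at
infinity, and they have $8$ finite common points, counted with
multiplicity.

On the curve $\det\Gamma=0$ the rank of $\Gamma$ is two, because
$\Theta\neq0$. There the determinant for an apex is proportional to
$g^{\mathsf T}\operatorname{adj}(\Gamma)g$, where $g$ runs over all of
$\bC^3$ as the lengths at the apex vary. So the first curve meets
$\det\Gamma=0$ in a finite set, and the second curve avoids this set.
Where $\Gamma$ is invertible, the intersection of the two curves is
isomorphic to the fibre of $f$, which is reduced. Hence $N=8$.

Thus the volume of an octahedron satisfies an equation of degree $16$ with
Galois group $W(D_8)$, of order $2^7\cdot8!=5\,160\,960$. The other sphere
with six vertices is stacked, and its group is $(\mathbb Z/2)^3$. For
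cyclic pentagons, hexagons and heptagons the groups of $A^2$ are $S_7$,
$S_7\wr S_2$ and $S_{38}$. The first of these is Varfolomeev's result.

\section{Further outlook}\label{sec:outlook}

\subsection*{1} Let $T$ be a $4$-connected sphere. By Theorem
\ref{th:prime}, the norm of $V^2$ is a rational constant times the square
of a rational polynomial. The square class of this constant decides
whether the Galois group with rational coefficients is $W(D_N)$ or
$W(B_N)$. How does it depend on $T$?

\subsection*{2} Can the square root of this norm be written explicitly,
for instance as a Pfaffian built from the edge lengths?

\end{document}
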